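\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\par\vspace{8pt}\noindent$\bullet$ \underline{#1}.\ }

\allowdisplaybreaks

\begin{document}

\title{A Short Proof of Adaptive Rates for Bayesian Regression\\ on Data with Low Intrinsic Dimensionality}
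\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tang, Wu, Cheng and Dunson proved that a Gaussian process prior with a random bandwidth attains the posterior contraction rate $n^{-s/(2s+\varrho)}$, up to a logarithmic factor, on a data domain of covering dimension $\varrho$. Their theorem assumes an RKHS approximation condition, which they verified for intrinsic H\"older functions of every order $s$ on a compact manifold. We give a short, self-contained proof of both parts. The contraction rate follows from one orthogonal projection in $\R^n$ and two Gaussian integrals, with no tests, function-space entropy, small ball estimates or empirical process theory. The approximation follows by multiplying a band-limited approximant in the ambient space by a band-limited cutoff, with no curvature expansion. The proof covers fixed and random designs, posterior means, and bandwidth priors that depend on the predictors. It also saves a factor $\sqrt{\log n}$ in the rate, and it applies to restrictions of H\"older functions to any compact set of low covering dimension.
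\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns Gaussian process (GP) regression when the predictors are recorded in $\R^D$ but occupy a set of much smaller dimension. The observations follow
\begin{equation}\label{eq:model}
Y_i=f^*(X_i)+w_i,\qquad X_i\in\calX,\qquad i=1,\dots,n,
\end{equation}
where $\calX\subset[0,1]^D$ is compact. Given the predictors, the errors $w_i$ are independent $\calN(0,\sigma^2)$ variables, and $\sigma>0$ is known.

For a function of smoothness $s$ on the whole cube, the best possible rate of estimation is $n^{-s/(2s+D)}$ \cite{Sto82}. One would like a prior built from Euclidean distances alone to replace $D$ by the dimension of $\calX$. On the cube, van der Vaart and van Zanten \cite{VZ09} showed that a smooth GP with a random bandwidth adapts to $s$. On a $d$-dimensional manifold, Yang and Dunson \cite{YD16} obtained the rate $n^{-s/(2s+d)}$, up to logarithms, for $s\le2$. Tang, Wu, Cheng and Dunson \cite{TWCD} proved a general theorem for domains of low covering dimension, and deduced the manifold rate for all $s>0$. This result, stated in their Theorems 3.1--3.3 and Corollary 4.3, is the one we reprove.

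The proof in \cite{TWCD} has two long components. The statistical component verifies the conditions of the testing theory of \cite{GGV00,GV07}. It needs the metric entropy of balls in a reproducing kernel Hilbert space (RKHS), Gaussian small ball estimates, Borell's inequality and a sieve, and it needs a bracketing inequality for the random design. The geometric component expands a kernel integral operator on the manifold to arbitrary order. The coefficients involve derivatives of the curvature and of the second fundamental form. They are bounded in H\"older norms and then cancelled recursively.

Two other works come close to the geometric component. Hamm and Steinwart \cite{HS21} study Gaussian support vector machines on sets of low box-counting dimension, and they approximate the target in the ambient space. This is simple and works for every $s$. However, at bandwidth $t$ it gives a squared RKHS norm of order $t^{-D/2}$, whereas the Bayesian rate calls for about $t^{-d/2}$. Recently, Lei, Shi and Yuan \cite{LSY26} obtained the order $t^{-d/2}$ for Besov functions, with errors in Sobolev norms, by combining integral operators at several bandwidths. Their argument still rests on an operator expansion of arbitrary order. We keep the ambient approximation and reduce its norm afterwards by a cutoff.

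Our statistical argument draws on several known ideas. Bounding the marginal likelihood through an RKHS norm and a log-determinant is due to Seeger, Kakade and Foster \cite{SKF08}. Log-determinants are bounded by low-rank approximation in \cite{VKP21,JAT26}, and in \cite{WZ23} by Taylor expansion of the spectral representation. Piecewise Taylor polynomials also underlie the entropy bounds of \cite{VZ09,YD16,TWCD}. Conjugacy is used in \cite{SV15} for a hierarchical GP prior whose hyperparameter multiplies the covariance. Exponential moments take the place of tests in the information-theoretic analysis of posteriors and fractional posteriors \cite{Zha06,BPY19}.

The contributions of this paper are the following.
\begin{itemize}
\item We prove the general contraction theorem directly. A single low-dimensional subspace of $\R^n$ nearly contains the sampled GP at \emph{all} bandwidths above a threshold. This one fact controls both the numerator and the denominator in Bayes' formula. It yields a bound on the posterior second moment, from which the contraction rate and the rate of the posterior mean follow together.

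\item We prove the RKHS approximation by the formula
\[
F=g\,\big(1-(1-u)^q\big).
\]
Here $g$ is a band-limited approximant of the target in $\R^D$, and $u$ is a band-limited function that is concentrated near $\calX$ and only roughly equal to one on $\calX$. The power $q$ supplies the accuracy, so no high-order geometry is needed.

\item The same argument gives slightly more than \cite{TWCD}. The rate is smaller by a factor $\sqrt{\log n}$, and the result for H\"older functions is no longer confined to manifolds.
\end{itemize}

Section \ref{sec:pre} fixes the setting. Section \ref{sec:general} states the general result, Section \ref{sec:manifold} treats H\"older functions, and Section \ref{sec:discuss} discusses the scope. The proofs are in Appendices \ref{app:general} and \ref{app:manifold}. They use no lemma of \cite{TWCD} and no general theorem on posterior contraction.

\paragraph*{Notations.}
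We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_{L^2}$ for the Lebesgue $L^2$ norm on $\R^D$. The empirical norm is given by $\|f\|_n^2=n^{-1}\sum_if(X_i)^2$. When the $X_i$ have law $P_X$, we put $\|f\|_2^2=\int f^2\,dP_X$. Truncation at level $M$ is $f_M=\max\{-M,\min\{f,M\}\}$. The letter $C$ denotes a constant that may change from line to line. It depends only on $\sigma$, $D$, $\calX$, the kernel and the constants in the assumptions, and not on $n$, $t$, $M$ or the design.

\section{Preliminaries}\label{sec:pre}

\subsection{The kernel and its RKHS}

\begin{assumption}[Kernel]\label{as:kernel}
For a symmetric probability measure $\mu$ on $\R^D$, the kernel at bandwidth $t>0$ is
\[
h_t(x,x')=\int e^{i\lambda^T(x-x')/\sqrt t}\,d\mu(\lambda).
\]
There are $\eta,\Lambda,c_h>0$ such that $A:=\int e^{\eta|\lambda|}\,d\mu(\lambda)<\infty$, and $d\mu(\lambda)\ge c_h\,d\lambda$ on $\{|\lambda|\le\Lambda\}$.
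\end{assumption}

This assumption is in force throughout. It holds for the squared exponential kernel $\exp(-|x-x'|^2/(2t))$, for which $\mu$ is the standard normal law. It also holds for every kernel allowed by \cite[Assumption A.3]{TWCD}. There $\mu$ has an exponential moment and a radial, radially non-increasing density, and such a density is bounded below near the origin.

Let $\HH_t$ be the RKHS of $h_t$ on $\calX$ \cite{Aro50}. A function $F:\calX\to\R$ belongs to $\HH_t$ with $\|F\|_{\HH_t}\le c$ if and only if
\begin{equation}\label{eq:rkhs}
\Big|\sum_j\alpha_jF(x_j)\Big|^2\le c^2\sum_{j,l}\alpha_j\alpha_l\,h_t(x_j,x_l)
\end{equation}
for all finite families $x_j\in\calX$ and $\alpha_j\in\R$. This is the Riesz representation theorem for the functional $\sum_j\alpha_jh_t(x_j,\cdot)\mapsto\sum_j\alpha_jF(x_j)$.

\subsection{The Gaussian process prior}

Let $W$ be the centered GP on $\R^D$ with covariance $h_1$. Since
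\begin{equation}\label{eq:increments}
\E|W(x)-W(x')|^2=\int|e^{i\lambda^T(x-x')}-1|^2\,d\mu(\lambda)\le C|x-x'|^2,
\end{equation}
we may take $W$ to have continuous paths. Let $\Pi_t$ be the law of $x\mapsto W(x/\sqrt t)$ on $C(\calX)$. The prior on the pair $(t,f)$ is
\[
d\Pi(t,f)=p(t)\,dt\,d\Pi_t(f),
\]
where the probability density $p$ may depend on $n$ and on $X_1,\dots,X_n$. We write $\Pi_n$ for the posterior in the model \eqref{eq:model}, and we set $\hat f=\int f\,d\Pi_n$ and $\hat f_M=\int f_M\,d\Pi_n$.

\section{Posterior contraction on a general domain}\label{sec:general}

\subsection{Rates and assumptions}

Given $s,\varrho>0$, define
\[
\varepsilon_n=n^{-\frac{s}{2s+\varrho}}(\log n)^{\frac{D+1}{2+\varrho/s}},\qquad t_n=\varepsilon_n^{2/s},\qquad b_n=n\varepsilon_n^2 .
\]
These sequences satisfy the balance equation
\begin{equation}\label{eq:balance}
b_n=nt_n^s=t_n^{-\varrho/2}(\log n)^{D+1}.
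\end{equation}

\begin{assumption}[Domain, regression function and prior]\label{as:general}
The following hold with fixed positive constants, where $t_0\le1/e$ and $c_1<c_2$.
\begin{itemize}
\item[(A1)] For $0<r\le r_0$, the set $\calX$ can be covered by at most $C_\calX r^{-\varrho}$ sup-norm balls of radius $r$.
\item[(A2)] For $0<t<t_0$, there is $F^t\in\HH_t$ with
\[
\sup_\calX|F^t-f^*|\le\nu_1t^{s/2},\qquad \|F^t\|_{\HH_t}^2\le\nu_2\,t^{-\varrho/2}\big(\log(1/t)\big)^{D+1}.
\]
\item[(A3)] The bandwidth density satisfies
\begin{align*}
p(t)&\ge C_1t^{-a_1}\exp(-K_1t^{-\varrho/2})&&\text{for }c_1t_n\le t\le c_2t_n,\\
p(t)&\le C_2t^{-a_2}\exp(-K_2t^{-\varrho/2})&&\text{for }0<t\le c_3b_n^{-2/\varrho}.
\end{align*}
Under a random design, this need only hold with probability tending to one.
\end{itemize}
\end{assumption}

Conditions (A1) and (A3) are those of \cite{TWCD}. Condition (A2) is weaker than its counterpart there, which has no logarithmic factor. It implies that $f^*$ is continuous and that $\sup_\calX|f^*|\le C$, because elements of $\HH_t$ are continuous and bounded by their norm. Condition (A3) holds for every $s$ when $t^{-\varrho/2}$ has a Gamma law \cite{VZ09}.

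\subsection{The general result}

\begin{theorem}[Posterior second moment]\label{thm:main}
Under Assumption \ref{as:general}, there is a constant $C$ for which the following hold.

(i) Fixed design. With probability tending to one, uniformly over the designs,
\[
\int\|f-f^*\|_n^2\,d\Pi_n\le C\varepsilon_n^2(\log n)^D .
\]

(ii) Random design. Let the $X_i$ be i.i.d. from any law $P_X$ on $\calX$, and let $\sup_\calX|f^*|\le M$. With probability tending to one,
\[
\int\|f_M-f^*\|_2^2\,d\Pi_n\le C(M+1)^2\varepsilon_n^2(\log n)^D .
\]
\end{theorem}

The rate in \cite{TWCD} is a constant multiple of
\[
\bar\varepsilon_n:=\varepsilon_n(\log n)^{\frac{D+1}{2}}=n^{-\frac{s}{2s+\varrho}}(\log n)^{\frac{D+1}{2+\varrho/s}+\frac{D+1}{2}},
\]
and $\varepsilon_n^2(\log n)^D=\bar\varepsilon_n^2/\log n$. Applying Markov's and Jensen's inequalities under $\Pi_n$ therefore gives the next corollary. It contains Theorems 3.1, 3.2 and 3.3 of \cite{TWCD}.

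\begin{corollary}[Contraction rates and posterior means]\label{cor:general}
In the setting of Theorem \ref{thm:main}(i),
\[
\Pi_n\big(\|f-f^*\|_n>\bar\varepsilon_n\big)\to0\ \text{ in probability},\qquad
\Pr\big[\|\hat f-f^*\|_n\le\bar\varepsilon_n\big]\to1 .
\]
In the setting of Theorem \ref{thm:main}(ii),
\[
\Pi_n\big(\|f_M-f^*\|_2>(M+1)\bar\varepsilon_n\big)\to0\ \text{ in probability},\qquad
\Pr\big[\|\hat f_M-f^*\|_2\le(M+1)\bar\varepsilon_n\big]\to1 .
\]
\end{corollary}

\section{Adaptive rates for H\"older functions}\label{sec:manifold}

In this section we verify (A2) for H\"older functions. Fix an integer $k\ge0$ and $0<\beta\le1$, and put $s=k+\beta$. The space $C^{k,\beta}(\R^D)$ consists of the $C^k$ functions whose derivatives up to order $k$ are bounded and whose derivatives of order $k$ are $\beta$-H\"older. It carries its usual norm.

\subsection{RKHS approximation of H\"older functions}

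Let $\calM\subset[0,1]^D$ be a smooth, compact, connected $d$-dimensional submanifold without boundary, with the induced metric. Write $d_\calM$ for the geodesic distance, $\xi$ for the injectivity radius and $P_{x,y}$ for parallel transport along the minimizing geodesic from $x$ to $y$. For the covariant derivatives of $f$ we abbreviate $\nabla_v^jf(x)=\nabla^jf(x)(v,\dots,v)$.

\begin{definition}[Intrinsic H\"older class {\cite[Definition 1]{TWCD}}]
A function $f\in C^k(\calM)$ belongs to $C^{k,\beta}(\calM)$ if
\[
\|f\|_{k,\beta}:=\sum_{j=0}^k\sup_{x,v}|\nabla_v^jf(x)|+\sup_{x,v,y}\frac{|\nabla_v^kf(x)-\nabla^k_{P_{x,y}v}f(y)|}{d_\calM(x,y)^\beta}<\infty .
\]
The suprema run over $x\in\calM$, unit vectors $v\in T_x\calM$, and $y$ with $0<d_\calM(x,y)<\xi$.
\end{definition}

This norm is equivalent to the one defined by charts, as remarked in \cite[Section 2.4]{TWCD} and \cite[Section 2.2]{LSY26}. We prove the direction we need, in the form of an extension lemma.

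\begin{lemma}\label{lem:extension}
Every $f\in C^{k,\beta}(\calM)$ has an extension to $\R^D$ whose $C^{k,\beta}(\R^D)$ norm is at most $C\|f\|_{k,\beta}$, with $C$ independent of $f$.
\end{lemma}

It is therefore enough to approximate functions defined on $\R^D$.

\begin{proposition}\label{prop:approx}
Let $\calX$ satisfy (A1). There are $C,t_0>0$ such that the following hold for every $0<t<t_0$ and every $f$ in the unit ball of $C^{k,\beta}(\R^D)$.

(i) There is $F\in\HH_t$ with
\[
\sup_\calX|F-f|\le Ct^{s/2},\qquad\|F\|_{\HH_t}^2\le Ct^{-\varrho/2}\big(\log(1/t)\big)^{D+1}.
\]

(ii) If $\calX=\calM$, there is $F\in\HH_t$ with
\[
\sup_\calM|F-f|\le Ct^{s/2},\qquad\|F\|_{\HH_t}^2\le Ct^{-d/2}.
\]
\end{proposition}

The rates below use only part (i), whose proof involves no differential geometry. We include part (ii) because, together with Lemma \ref{lem:extension}, it recovers the two bounds of \cite[Proposition 4.2]{TWCD} without a logarithm and uniformly over the H\"older ball.

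\subsection{Posterior contraction on manifolds and other sets}

\begin{corollary}\label{cor:holder}
Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\calX=\calM$, $\varrho=d$ and $f^*\in C^{k,\beta}(\calM)$;
\item[(b)] $\calX$ satisfies (A1), and $f^*$ is the restriction to $\calX$ of a function in $C^{k,\beta}(\R^D)$.
\end{itemize}
If the prior satisfies (A3) with this $\varrho$ and with $s=k+\beta$, then all conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:general} hold.
\end{corollary}

Case (a) gives Corollary 4.3 of \cite{TWCD}.

\begin{remark}[Other domains]
Case (b) allows manifolds with boundary, finite unions of intersecting manifolds and fractal sets. Approximation on general low-dimensional domains is listed as a direction for future work in \cite[Section 6]{TWCD}. Proposition \ref{prop:approx}(i) provides it when smoothness is measured in the ambient space, as in \cite{HS21}.
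\end{remark}

\section{Discussion}\label{sec:discuss}

Each half of the proof uses one property of the spectral measure. Its exponential moment makes the sampled process nearly low-dimensional, and its lower bound near the origin places band-limited functions in the RKHS. The statistical half also relies on the Gaussian likelihood, whereas the testing approach carries over to models such as classification and density estimation.

\paragraph*{Scope.}
Our approximant is not the image of a function under the manifold integral operator. We therefore do not reprove the expansion of that operator in \cite[Lemma 4.1]{TWCD}, which has independent interest but is not needed for the rates. Nor do we revisit their supplementary results on misspecified priors, or their Proposition 4.4, which shows that a particular empirical Bayes prior satisfies (A3) with high probability. Theorem \ref{thm:main} applies to that prior because it lets $p$ depend on the predictors.

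\paragraph*{Truncation.}
Like \cite{YD16,TWCD}, we truncate $f$ under the random design. Rosa \cite{Ros25} uses matrix concentration to pass from the empirical norm to the $L^2$ norm for Gaussian process and random series priors. It would be interesting to combine that method with Lemma \ref{lem:projection} in order to remove the truncation here.

\appendix
\numberwithin{equation}{section}

\section{Proofs in Section \ref{sec:general}}\label{app:general}

Given the design, we measure everything in units of $\sigma$ and put
\[
\zeta=\frac{(w_i)_{i}}{\sigma},\qquad
\theta=\frac{(f^*(X_i))_{i}}{\sigma},\qquad
v_f=\frac{(f(X_i)-f^*(X_i))_{i}}{\sigma},\qquad
\Sigma_t=\frac{[h_t(X_i,X_j)]_{i,j}}{\sigma^2}.
\]
Thus $\zeta\sim\calN(0,I_n)$, and $v_f\sim\calN(-\theta,\Sigma_t)$ under $\Pi_t$. Bayes' formula reads
\[
d\Pi_n=\frac{R\,d\Pi}{Z},\qquad R(f)=\exp\Big(\zeta^Tv_f-\frac12|v_f|^2\Big),\qquad Z=\int R\,d\Pi .
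\]

\subsection{One projection for all large bandwidths}

\begin{lemma}\label{lem:projection}
Assume (A1). There is $\tau_0>0$ such that, for $0<\tau\le\tau_0$, $n\ge3$ and every design, there are orthogonal projections $\sP$ and $\sQ=I-\sP$ on $\R^n$ with
\[
\operatorname{rank}\sP\le C\tau^{-\varrho/2}(\log n)^D,\qquad \sQ\theta=0,\qquad
\tr(\sQ\Sigma_t\sQ)\le\frac{A}{\sigma^2n}\quad\text{for all }t\ge\tau .
\]
\end{lemma}

\begin{proof}
By (A1), for small $\tau$ we can partition $\calX$ into $N\le C\tau^{-\varrho/2}$ cells, each lying within Euclidean distance $\eta\sqrt\tau/(2e)$ of some center. Let $q=\lceil\log n\rceil$. Consider the functions that are polynomials of degree less than $q$ on each cell. Let $\sP$ project onto the span of $\theta$ and of the vectors of values of these functions at the design points. Its rank is at most $1+Nq^D$.

Fix $t\ge\tau$ and $\lambda\in\R^D$. On each cell, $e^{i\lambda^Tx/\sqrt t}$ differs from its Taylor polynomial of degree $q-1$ at the center by at most
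\[
\frac1{q!}\Big(\frac{\eta|\lambda|}{2e}\Big)^q\le e^{-q}e^{\eta|\lambda|/2}\le\frac{e^{\eta|\lambda|/2}}{n}.
\]
The projection $\sQ$ annihilates the real and imaginary parts of this piecewise polynomial. Hence the vector $e_\lambda=(e^{i\lambda^TX_j/\sqrt t})_{j\le n}$ satisfies $|\sQ e_\lambda|^2\le e^{\eta|\lambda|}/n$. Since $\sigma^2\Sigma_t=\int e_\lambda e_\lambda^*\,d\mu(\lambda)$, we obtain
\[
\sigma^2\tr(\sQ\Sigma_t\sQ)=\int|\sQ e_\lambda|^2\,d\mu(\lambda)\le A/n.\qedhere
\]
\end{proof}

\subsection{Fixed design}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $n$ be large and put $m_n=b_n(\log n)^D$. All the bounds below, including the bounds on probabilities, are uniform over the designs for which (A3) holds.

\step{Part I: The denominator}
Let $S_t=(I+\Sigma_t)^{-1}$, so that $S_t\preceq I$. A Gaussian integral gives
\begin{align}
\log\int R\,d\Pi_t
&=-\tfrac12\log\det(I+\Sigma_t)+\tfrac12|\zeta|^2-\tfrac12(\theta+\zeta)^TS_t(\theta+\zeta)\nonumber\\
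&\ge-\tfrac12\log\det(I+\Sigma_t)-\tfrac12\theta^TS_t\theta-\zeta^TS_t\theta .\label{eq:evidence}
\end{align}
We bound these three terms for $t\in J_n:=[c_1t_n,c_2t_n]$.

Take $\sP$ and $\sQ$ from Lemma \ref{lem:projection} with $\tau=c_1t_n$. By Hadamard's inequality, the determinant of a positive definite matrix is at most the product of its diagonal entries. Apply this in an orthonormal basis adapted to $\sP$. Using $\tr\Sigma_t=n/\sigma^2$ and \eqref{eq:balance}, we get
\[
\log\det(I+\Sigma_t)\le(\operatorname{rank}\sP)\log(1+n/\sigma^2)+\tr(\sQ\Sigma_t\sQ)\le Cb_n .
\]

Next let $\alpha=S_t\theta$, and define $\gamma\ge0$ by $\gamma^2=\alpha^T\theta=\alpha^T\Sigma_t\alpha+|\alpha|^2$. Split $f^*=F^t+(f^*-F^t)$ as in (A2). Applying \eqref{eq:rkhs} to the first summand and Cauchy--Schwarz to the second gives
\[
\gamma^2=\alpha^T\theta\le\gamma\,\|F^t\|_{\HH_t}+\gamma\,\nu_1\sqrt{nt^s}/\sigma .
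\]
By (A2) and \eqref{eq:balance}, it follows that $|S_t\theta|^2\le\theta^TS_t\theta=\gamma^2\le Cb_n$.

Since $t_n^{-\varrho/2}+\log n=o(b_n)$, (A3) gives $p\ge e^{-b_n}/|J_n|$ on $J_n$. We apply Jensen's inequality for the uniform law on $J_n$, and then \eqref{eq:evidence}, to obtain
\[
\log Z\ge-Cb_n-\zeta^T\bar\alpha,\qquad\bar\alpha:=\frac1{|J_n|}\int_{J_n}S_t\theta\,dt .
\]
The variable $\zeta^T\bar\alpha$ is centered and has variance $|\bar\alpha|^2\le Cb_n$, so it exceeds $b_n$ with probability at most $C/b_n$. Hence there is a constant $C_0>0$ such that, with probability tending to one,
\begin{equation}\label{eq:denominator}
Z\ge e^{-C_0b_n}.
\end{equation}

\step{Part II: Small bandwidths}
This is the usual remaining-mass argument \cite{GGV00}. Set
\[
\tau_n=(Lb_n)^{-2/\varrho},\qquad L=\max\{c_3^{-\varrho/2},\,2(C_0+2)/K_2\},
\]
and let $\Pi^-$ and $\Pi^+$ be the restrictions of $\Pi$ to $\{t<\tau_n\}$ and $\{t\ge\tau_n\}$. Since $\tau_n\to0$, (A3) gives
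\[
p(t)\le\exp(-K_2t^{-\varrho/2}/2)\le e^{-(C_0+2)b_n}\qquad\text{for }t<\tau_n .
\]
We have $\E_\zeta R(f)=1$ for every $f$, and $\int\|f-f^*\|_n^2\,d\Pi_t=1+\|f^*\|_n^2\le C$ for every $t$. By Fubini's theorem,
\[
\E_\zeta\int\big(1+\|f-f^*\|_n^2\big)R\,d\Pi^-\le Ce^{-(C_0+2)b_n}.
\]
Markov's inequality and \eqref{eq:denominator} now show that, with probability tending to one,
\begin{equation}\label{eq:small}
\int_{t<\tau_n}\big(1+\|f-f^*\|_n^2\big)\,d\Pi_n\le e^{-b_n}\le\frac1n .
\end{equation}

\step{Part III: Large bandwidths}
Now take $\sP$ and $\sQ$ from Lemma \ref{lem:projection} with $\tau=\tau_n$, so that $\operatorname{rank}\sP\le Cm_n$. Since $2\zeta^T\sP v_f\le2|\sP\zeta|^2+|v_f|^2/2$, we have
\[
R(f)^2e^{|v_f|^2/2}=\exp\big(2\zeta^Tv_f-|v_f|^2/2\big)\le\exp\big(2|\sP\zeta|^2+2\zeta^T\sQ v_f\big).
\]
Fix $\zeta$ and $t\ge\tau_n$. Under $\Pi_t$, the variable $\zeta^T\sQ v_f$ is Gaussian. It is centered because $\sQ\theta=0$, and its variance is at most $|\zeta|^2\tr(\sQ\Sigma_t\sQ)$. Integrating over $f$ and then over $t$, we find that, with probability tending to one,
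\begin{equation}\label{eq:numerator}
\int R^2e^{|v_f|^2/2}\,d\Pi^+\le\exp\Big(2|\sP\zeta|^2+\frac{2A|\zeta|^2}{\sigma^2n}\Big)\le e^{Cm_n}.
\end{equation}
The last step is Chebyshev's inequality for the chi-squared variables $|\sP\zeta|^2$ and $|\zeta|^2$.

Suppose that \eqref{eq:denominator} and \eqref{eq:numerator} hold, and let $\ell=\ell(f)\ge0$ be any measurable loss. Jensen's inequality, followed by Cauchy--Schwarz, gives
\begin{equation}\label{eq:master}
\exp\Big(\int_{t\ge\tau_n}\ell\,d\Pi_n\Big)
\le1+\frac1Z\int e^{\ell}R\,d\Pi^+
\le1+e^{Cm_n}\Big(\int e^{2\ell-|v_f|^2/2}\,d\Pi^+\Big)^{1/2}.
\end{equation}
For $\ell=|v_f|^2/4=n\|f-f^*\|_n^2/(4\sigma^2)$, the last integral is at most one. Therefore
\[
\int_{t\ge\tau_n}\|f-f^*\|_n^2\,d\Pi_n\le\frac{Cm_n}{n}=C\varepsilon_n^2(\log n)^D .
\]
Adding \eqref{eq:small} completes the proof.
\end{proof}

\subsection{Random design}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
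By conditioning on the design, \eqref{eq:small} and \eqref{eq:master} still hold with probability tending to one. We apply \eqref{eq:master} to a different loss. Let $B=\max\{2M,\sigma\}$ and $g=f_M-f^*$, so that $|g|\le B$ and $|g|\le|f-f^*|$. Put
\[
\ell(f)=\frac{n\|g\|_2^2}{8B^2},\qquad\Delta(f)=\frac n{B^2}\Big(\frac12\|g\|_2^2-\|g\|_n^2\Big).
\]
Then $2\ell-|v_f|^2/2\le\Delta/2$. It suffices to show that, with probability tending to one,
\begin{equation}\label{eq:goal}
\int e^{\Delta/2}\,d\Pi^+\le e^{m_n}.
\end{equation}
Indeed, \eqref{eq:master} then bounds $\int_{t\ge\tau_n}\|g\|_2^2\,d\Pi_n$ by $CB^2m_n/n$, and \eqref{eq:small} bounds the rest of the integral by $B^2/n$.

Since $e^{-y}\le1-y/2$ on $[0,1]$, we have $\E_Xe^{-g(X_i)^2/B^2}\le e^{-\|g\|_2^2/(2B^2)}$. By independence,
\begin{equation}\label{eq:moment}
\E_Xe^{\Delta(f)}\le1\qquad\text{for each fixed }f.
\end{equation}
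If $p$ does not depend on the design, \eqref{eq:goal} follows at once from Fubini's theorem and Markov's inequality.

For general $p$ we take a supremum over the bandwidth. Let $W$ be independent of the design, and for $0\le a\le\tau_n^{-1/2}$ put
\[
\Delta_a=\Delta\big(W(a\,\cdot)\big),\qquad G(a)=\E_We^{\Delta_a/2}.
\]
The left side of \eqref{eq:goal} is at most $\sup_aG(a)$. The function $G$ is continuous by dominated convergence, since $\Delta\le n/2$. Truncation is $1$-Lipschitz and $|g|\le B$, so
\[
|\Delta(f)-\Delta(f')|\le\frac{2n}B\big(\|f-f'\|_2+\|f-f'\|_n\big).
\]
By \eqref{eq:increments}, this gives $\E_{X,W}|\Delta_a-\Delta_{a'}|^2\le Cn^2|a-a'|^2$. Cauchy--Schwarz and \eqref{eq:moment} then yield
\[
\E_X|G(a)-G(a')|\le\E_{X,W}\Big[|\Delta_a-\Delta_{a'}|\big(e^{\Delta_a/2}+e^{\Delta_{a'}/2}\big)\Big]\le Cn|a-a'| .
\]
The maximum of $G$ over a dyadic grid of $[0,\tau_n^{-1/2}]$ is at most $G(0)$ plus the sum of its absolute increments, and $\E_XG(0)\le1$ by \eqref{eq:moment}. Refining the grid, we conclude that
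\[
\E_X\sup_aG(a)\le1+Cn\tau_n^{-1/2}.
\]
This bound is polynomial in $n$, while $m_n\ge n^{\varrho/(2s+\varrho)}$. Markov's inequality proves \eqref{eq:goal}.
\end{proof}

\section{Proofs in Section \ref{sec:manifold}}\label{app:manifold}

\subsection{Proof of Proposition \ref{prop:approx}}

Let $\calB(\omega)$ be the space of real Schwartz functions on $\R^D$ whose Fourier transform is supported in $\{|\lambda|\le\omega\}$. The product of functions in $\calB(\omega)$ and $\calB(\omega')$ lies in $\calB(\omega+\omega')$. Convolution with a finite signed measure of compact support preserves $\calB(\omega)$. For $\psi\in\calB(1)$ we write $\psi_r=r^{-D}\psi(\cdot/r)$, which lies in $\calB(1/r)$. Throughout, $\delta=\sqrt t$.

\begin{lemma}\label{lem:band}
If $F\in\calB(\Lambda/\delta)$, then the restriction of $F$ to $\calX$ belongs to $\HH_t$, and $\|F\|_{\HH_t}^2\le C\delta^{-D}\|F\|_{L^2}^2$.
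\end{lemma}

\begin{proof}
Write $F(x)=\int_{|\lambda|\le\Lambda}e^{i\lambda^Tx/\delta}\varphi(\lambda)\,d\lambda$. By Plancherel's theorem, $\|\varphi\|_{L^2}^2=(2\pi\delta)^{-D}\|F\|_{L^2}^2$. By Cauchy--Schwarz and the lower bound on $\mu$,
\[
\Big|\sum_j\alpha_jF(x_j)\Big|^2
\le\|\varphi\|_{L^2}^2\int_{|\lambda|\le\Lambda}\Big|\sum_j\alpha_je^{i\lambda^Tx_j/\delta}\Big|^2d\lambda
\le\frac{\|\varphi\|_{L^2}^2}{c_h}\sum_{j,l}\alpha_j\alpha_l\,h_t(x_j,x_l).
\]
The claim follows from \eqref{eq:rkhs}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
After multiplying $f$ by a fixed smooth cutoff that equals one on $[0,1]^D$, we may assume that $f$ has compact support and H\"older norm at most $C$.

\step{The construction}
We first smooth $f$ with a kernel of infinite order, as in \cite{VZ09}. Fix $\phi\in\calB(1)$ whose Fourier transform equals one near the origin. Then $\phi$ has integral one and all its other moments vanish. By Taylor's theorem, the function $g=f*\phi_{2\delta/\Lambda}\in\calB(\Lambda/(2\delta))$ satisfies
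\[
\sup_{\R^D}|g-f|\le C\delta^s,\qquad\sup_{\R^D}|g|\le C .
\]
Given an integer $q\ge1$, set $r=2q\delta/\Lambda$. Given also $u\in\calB(1/r)$, set
\[
\chi=1-(1-u)^q,\qquad F=g\chi .
\]
The polynomial $1-(1-u)^q$ is the one used in iterated smoothing, or twicing \cite{Tuk77}. Here it is applied pointwise to a function instead of to an operator. It has degree $q$ and no constant term, so $\chi\in\calB(\Lambda/(2\delta))$ and $F\in\calB(\Lambda/\delta)$. By the bounds on $g$ and Lemma \ref{lem:band},
\begin{equation}\label{eq:two}
\sup_\calX|F-f|\le C\delta^s+C\sup_\calX|1-u|^q,\qquad
\|F\|_{\HH_t}^2\le C\delta^{-D}\int_{\R^D}\chi^2 .
\end{equation}
It remains to choose $u$ and $q$. Fix a radial $\psi\in\calB(1)$ with $\psi\ge0$, $\psi(0)>0$ and $\int\psi=1$. One can take the normalized square of the inverse Fourier transform of a nonnegative radial bump supported in $\{|\lambda|\le1/2\}$.

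\step{Proof of (i)}
Let $\kappa=\int_{|z|\le1}\psi(z)\,dz>0$, and choose
\[
q=\Big\lceil\frac s\kappa\log\frac1\delta\Big\rceil,\qquad
U=\{x\in\R^D:\operatorname{dist}(x,\calX)\le r\},\qquad
u=\mathbf 1_U*\psi_r .
\]
Then $0\le u\le1$ on $\R^D$, and $u\ge\kappa$ on $\calX$. Hence $|1-u|^q\le e^{-\kappa q}\le\delta^s$ on $\calX$.

For small $\delta$ we have $r\le r_0$, so by (A1) the set $U$ is covered by at most $C_\calX r^{-\varrho}$ cubes of side $4r$. Since $\chi^2\le\chi\le qu$,
\[
\int\chi^2\le q\int u=q\operatorname{Leb}(U)\le Cqr^{D-\varrho}\le Cq^{D+1}\delta^{D-\varrho}.
\]
Inserting these two estimates in \eqref{eq:two} proves (i).

\step{Proof of (ii)}
Let $dV$ be the volume measure of $\calM$, and let $V_x(a)$ be the volume of $\{y\in\calM:|y-x|\le a\}$. With $\omega_d$ the volume of the unit ball of $\R^d$, we claim that for all $a>0$
\begin{equation}\label{eq:volume}
|V_x(a)-\omega_da^d|\le Ca^{d+1}\quad(x\in\calM),\qquad V_x(a)\le Ca^d\quad(x\in\R^D).
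\end{equation}
By compactness, within a fixed distance of any $x\in\calM$ the manifold is a graph $v\mapsto x+v+N_x(v)$ over $T_x\calM$. Here $N_x(v)\perp T_x\calM$, $N_x(0)=0$ and $\|DN_x(v)\|\le C|v|$. For small $a$, the part of this graph within distance $a$ of $x$ projects onto a set that lies between the balls of radii $a-Ca^2$ and $a$, and its area element is $1+O(a)$. This proves both bounds for $x\in\calM$ and small $a$. For the remaining $a$ they hold because $\calM$ has finite volume. Finally, a ball that meets $\calM$ is contained in a ball of twice the radius centered on $\calM$, which gives the second bound for all $x$.

Write $\psi(z)=\Psi(|z|)$, and define $c>0$ by $c\int_{\R^d}\Psi(|v|)\,dv=1$. We choose $q=k+1$ and take for $u$ a kernel integral over the manifold, of the kind used in \cite{YZ08,YD16}, applied only to the constant function:
\[
u(x)=\frac c{r^d}\int_\calM\psi\Big(\frac{x-y}r\Big)dV(y)=-c\int_0^\infty\Psi'(a)\,\frac{V_x(ra)}{r^d}\,da .
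\]
The second equality follows from $\Psi(|z|)=-\int_{|z|}^\infty\Psi'(a)\,da$ and Fubini's theorem. The same computation on $\R^d$ gives $1=-c\int_0^\infty\Psi'(a)\,\omega_da^d\,da$. Since $\Psi'$ decays rapidly, \eqref{eq:volume} shows that
\[
|1-u|\le Cr\ \text{ on }\calM,\qquad0\le u\le C\ \text{ on }\R^D .
\]
Here $q\ge s$ is fixed and $r$ is a constant multiple of $\delta$. Hence $|1-u|^q\le C\delta^s$ on $\calM$ for $\delta\le1$. Also $\chi^2\le Cu$ on $\R^D$, because $u$ is bounded and $\chi$ is a fixed polynomial in $u$ that vanishes at zero. Therefore
\[
\int\chi^2\le C\int u=Cc\,r^{D-d}\int_\calM dV\le C\delta^{D-d},
\]
and \eqref{eq:two} proves (ii).
\end{proof}

\subsection{Proofs of Lemma \ref{lem:extension} and Corollary \ref{cor:holder}}

\begin{proof}[Proof of Lemma \ref{lem:extension}]
Let $\|f\|_{k,\beta}\le1$. Around any point of $\calM$, choose smooth coordinates on $\R^D$ in which a neighborhood is a product $E\times E'$ of open balls in $\R^d$ and $\R^{D-d}$, and in which $\calM$ is $E\times\{0\}$. Shrink the balls so that any two points of $E$ are at geodesic distance less than $\xi$, and so that $E\times E'$ and the minimizing geodesics between points of $E$ stay in a compact part of the original chart. On that part the Christoffel symbols $\Gamma$ and each of their derivatives are bounded, and Riemannian and coordinate lengths are comparable. In particular, $d_\calM(x,y)\le C|x-y|$ for $x,y\in E$.

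In these coordinates, a covariant derivative is the partial derivative plus terms of order zero. By induction, for $j\le k$, $x\in E$ and $v\in\R^d$,
\begin{equation}\label{eq:coordinates}
\nabla_v^jf(x)=(v\cdot\partial)^jf(x)+\sum_{|\alpha|<j}c_{j,\alpha}(x,v)\,\partial^\alpha f(x),
\end{equation}
where the $c_{j,\alpha}$ are smooth on $\bar E\times\R^d$ and do not depend on $f$. Partial derivatives commute. By polarization, each $\partial^\alpha$ of order $j$ is therefore a fixed linear combination of operators $(v\cdot\partial)^j$ with $|v|=1$. Induction on $j$ in \eqref{eq:coordinates} now gives $|\partial^\alpha f|\le C$ on $E$ for all $|\alpha|\le k$.

Take $j=k$ and let $v$ range over a bounded set. The bounds just obtained show that $\nabla_v^kf(x)$ is $C$-Lipschitz in $v$, and that the sum over $|\alpha|<k$ in \eqref{eq:coordinates} is $C$-Lipschitz in $x$. The transport equation $\dot v^a=-\sum_{b,c}\Gamma^a_{bc}\dot\gamma^bv^c$ along the geodesic $\gamma$ from $x$ to $y$ gives $|P_{x,y}v-v|\le C|x-y|$ for $|v|=1$. Consequently, for such $v$,
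\[
|(v\cdot\partial)^kf(x)-(v\cdot\partial)^kf(y)|
\le|\nabla_v^kf(x)-\nabla^k_{P_{x,y}v}f(y)|+C|x-y|\le C|x-y|^\beta .
\]
By polarization again, the Euclidean $C^{k,\beta}$ norm of $f$ on $E$ is at most $C$.

Extend $f$ to $E\times E'$ so that it is constant in the second variable. Cover $\calM$ by finitely many such neighborhoods, and glue the local extensions with smooth cutoffs that are compactly supported in them and sum to one on $\calM$. These fixed cutoffs and changes of coordinates increase the $C^{k,\beta}$ norm by at most a constant factor.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:holder}]
In case (b), Proposition \ref{prop:approx}(i), applied to a normalized extension of $f^*$, gives (A2). Hence Assumption \ref{as:general} holds. In case (a), $\calM$ is a finite union of Lipschitz images of bounded subsets of $\R^d$, so (A1) holds with $\varrho=d$. Lemma \ref{lem:extension} then reduces case (a) to case (b).
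\end{proof}

\end{document}
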